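\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hi}{\mathrm{high}}

\title{A short proof of the incidence estimates for well spaced tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Guth--Solomon--Wang incidence theorem for well spaced $\delta$-tubes in two and three dimensions, using a family of Gaussian kernels that is preserved by the Fourier transform. The factor $\delta^{-\eps}$ in the theorem improves to a constant in the plane and to a single logarithm in space.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Szemer\'edi--Trotter \cite{ST} and Guth--Katz \cite{GK} bound the number of points where many lines of a given family meet, in the plane and in space. Both bounds fail when the lines are replaced by thin tubes. Guth, Solomon and Wang \cite{GSW} discovered that both are restored, up to a small loss, if the tubes are spread out as evenly as possible. Their proof combines Fourier analysis with an elaborate induction on scales. In this paper we derive their theorem from one Gaussian integral and one geometric observation.

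We begin by recalling the setting. Let $n=2$ or $3$, let $0<\delta\le 1$, and let $\TT$ be a finite set of tubes of radius $\delta$ and length $1$ in $B=B^n(0,2)$. We write $P_r(\TT)$ for the set of $\delta$-balls centered on $\delta\ZZ^n$ that meet $r$ or more of these tubes. The axis of a tube is the full line through its core, and $N_\rho$ denotes the closed $\rho$-neighborhood. For $W\ge1$ and an integer $m\ge 1$, call $\TT$ \emph{$(W,m)$-spaced} if, for every line $\ell_0$, at most $m$ tubes have an axis $\ell$ with
\[ \ell\cap B\subset N_{1/W}(\ell_0). \]
This is the hypothesis of \cite{GSW} that a $W^{-1}$-tube contains at most $m$ tubes of $\TT$, with the usual understanding that sliding a tube along its axis does not make it a different tube. Changing $W$ by a bounded factor is harmless. Implicit constants may depend on $m$.

The following is Theorem 4.1 of \cite{GSW}, which comprises Theorems 1.1 and 1.3 of that paper.

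\begin{theorem}[Guth--Solomon--Wang]\label{gsw}
Let $n\in\{2,3\}$, $1\le W\le\delta^{-1}$ and $\eps>0$. Let $\TT$ be a $(W,m)$-spaced set of $\sim W^{2(n-1)}$ $\delta$-tubes.
\[ \text{If } r>\max(\delta^{n-1-\eps}|\TT|,\,m), \quad\text{then}\quad |P_r(\TT)|\lesssim_\eps \delta^{-\eps}\,r^{-\frac{n+1}{n-1}}\,|\TT|^{\frac n{n-1}}. \]
\end{theorem}

\noindent Theorem 4.1 of \cite{GSW} has $m=1$. Where that paper allows $m=O(1)$, its condition $r>1$ has to be read as $r>m$, because $m$ tubes at angles $\sim\delta$ can share $\sim\delta^{-1}$ balls. Our argument gives a somewhat stronger statement.

\begin{theorem}\label{main}
Let $n\in\{2,3\}$ and $W\ge1$, and let $\TT$ be a $(W,m)$-spaced set of $\delta$-tubes. There is a constant $C=C(m)$ with the following property.
\[ \text{If } r>\max\big(C(\delta W^2)^{n-1},\,m\big),\quad\text{then}\quad |P_r(\TT)|\lesssim (\log 2W)^{n-2}\,r^{-\frac{n+1}{n-1}}\,W^2|\TT|. \]
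\end{theorem}

\noindent This implies Theorem \ref{gsw}. Indeed, there $W^2|\TT|\sim|\TT|^{n/(n-1)}$ and $\log 2W\lesssim_\eps\delta^{-\eps}$. The condition on $r$ is met once $\delta<\delta_0(\eps,m)$, and for larger $\delta$ Theorem \ref{gsw} is trivial.

The same tools give the remaining incidence estimate of \cite{GSW}, in which the tubes are only spaced within each direction.

\begin{theorem}\label{directions}
Let $n=2$ and $1\le W\le\delta^{-1}$. Suppose that for every line $\ell_0$, at most $N_1$ tubes of $\TT$ have an axis $\ell$ that makes an angle $\le\delta$ with $\ell_0$ and satisfies $\ell\cap B\subset N_{1/W}(\ell_0)$. There is an absolute constant $C$ with the following property.
\[ \text{If } r\ge CN_1W,\quad\text{then}\quad |P_r(\TT)|\lesssim \log\Big(\frac2{\delta W}\Big)\,N_1\delta^{-1}r^{-2}|\TT|. \]
\end{theorem}

\noindent In \cite[Theorem 1.2]{GSW} one has $|\TT|\sim N_1W\delta^{-1}$. Our threshold is then $\sim\delta|\TT|$, and our bound is $W^{-1}r^{-2}|\TT|^2$ times a logarithm, as required. We also improve the distance estimate \cite[Theorem 1.4]{GSW} from $N^{1-\eps}$ to $N/\log N$.

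\begin{theorem}\label{distances}
Let $A\subset[0,1]^2$ consist of $N\ge2$ points, with $O(1)$ of them in any ball of radius $N^{-1/2}$. Then one can find $\gtrsim N/\log N$ distances between points of $A$, any two of which differ by at least $N^{-1}$.
\end{theorem}

Let us compare the proof with earlier ones. The argument in \cite{GSW} is an induction on the theorem itself. Each step pigeonholes several multiplicities, treats small and large $r$ separately, and splits into a thin and a thick case. Bradshaw \cite{Br} reorganized this induction to prove a dual theorem for well spaced balls, and indicated how his version recovers the three-dimensional estimate. Fu, Gan and Ren \cite{FGR} extended the planar estimate to more general spacing conditions, and Tammen and Zhang \cite{TZ} proved a complex analogue.

Here the level $r$ plays no role until the last step. We study a single quantity, a Gaussian count of the pairs of lines that come within distance $\sigma$ at angle at most $\alpha$. Apart from the nearly diagonal terms, halving $\sigma$ halves this count. The Fourier transform exchanges $\sigma$ with $1/\alpha$, so the same inequality also controls the effect of doubling $\alpha$. The two facts combine into a linear recursion, which bounds the second moment of the tubes above their mean density. We then thicken the tubes once, until the mean density is a small multiple of $r$, and read off the theorem. The proof of Theorem \ref{main} is contained in Sections \ref{sec:pairs} and \ref{sec:main}, and it uses nothing beyond Plancherel's theorem.

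Several ideas are borrowed. The splitting into high and low frequencies is that of \cite{GSW}, and our recursion is modeled on the rescaling and thickening steps of their induction. Lemma \ref{thicken} refines the pair counting in their small $r$ case, which is in the spirit of C\'ordoba \cite{Co}. For $n=2$, Proposition \ref{energy}(b) is a form of the classical $L^2$ estimate for projections \cite{Ka}. Comparing smoothed incidence counts at consecutive scales goes back to Roth (see \cite{CPZ}). Replacing tubes by Gaussians to obtain monotonicity is an idea from \cite{BCT}, and using positivity on both sides of the Fourier transform is familiar from \cite{CE}.

\section{Counting pairs with Gaussians}\label{sec:pairs}

Put $d=n-1$. In any dimension let $g(x)=e^{-\pi|x|^2}$, and normalize the Fourier transform so that $\hat g=g$. We think of $(a,b)\in\RR^d\times\RR^d$ as the line $\{(a+tb,t):t\in\RR\}$. Let $X$ be a finite multiset in $\RR^{2d}$ with at most $M$ points in any unit ball, and let $\mu$ be its counting measure. For $\sigma,\alpha>0$, define
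\[ G_t(v,w)=g\Big(\frac{v+tw}\sigma\Big)\,g\Big(\frac w\alpha\Big),\qquad K_{\sigma,\alpha}=\int_\RR G_t\,g(t)\,dt,\qquad E(\sigma,\alpha)=\sum_{z,z'\in X}K_{\sigma,\alpha}(z-z'). \]
Note that $0<K_{\sigma,\alpha}\le1$, and that $K_{\sigma,\alpha}$ is nondecreasing in $\alpha$. The substitution $u=v+tw$ gives
\[ \hat G_t(\xi,\eta)=(\sigma\alpha)^d\,g(\sigma\xi)\,g(\alpha(\eta-t\xi)). \]
Integrating in $t$, we find that the Fourier transform preserves our family of kernels:
\begin{equation}\label{dual}
\hat K_{\sigma,\alpha}(\xi,\eta)=(\sigma\alpha)^d\,K_{1/\alpha,1/\sigma}(\eta,-\xi).
\end{equation}
In particular $0<\hat K_{\sigma,\alpha}\le(\sigma\alpha)^d$. By Fourier inversion $E(\sigma,\alpha)=\int|\hat\mu|^2\hat K_{\sigma,\alpha}$, and we set
\[ E^{\hi}(\sigma,\alpha)=\int_{|\zeta|\ge1}|\hat\mu(\zeta)|^2\hat K_{\sigma,\alpha}(\zeta)\,d\zeta\ \le\ E(\sigma,\alpha). \]

\begin{prop}\label{energy}
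The following estimates hold.
\begin{enumerate}
\item[(a)] If $\sigma\le\sigma'\le1$, then $E(\sigma,\alpha)\le e^{(\sigma')^2}(\sigma/\sigma')\,E(\sigma',\alpha)+M|X|$.
\item[(b)] If $\alpha\ge\alpha'\ge1$, then $E^{\hi}(\sigma,\alpha)\le e^{(\alpha')^{-2}}(\alpha/\alpha')^{d-1}E(\sigma,\alpha')$.
\item[(c)] $E(\sigma,\alpha)\le E^{\hi}(\sigma,\alpha)+O\big((\sigma\alpha)^dM|X|\big)$.
\item[(d)] If $\sigma\le3$ and $\alpha\le2$, then $K_{\sigma,\alpha}(v,w)\lesssim\frac\sigma{\sigma+|w|}e^{-|(v,w)|/2}$, and hence $E(\sigma,\alpha)\lesssim M|X|$.
\end{enumerate}
\end{prop}

It may help to interpret the exponents. Two transverse lines stay within distance $\sigma$ for a time at most proportional to $\sigma$, and this is the content of (a). Part (b) is the same fact in frequency space. It says that doubling $\alpha$ costs a factor $2^{d-1}$, where the obvious bound is $2^d$. So halving $\sigma$ and doubling $\alpha$ together cost about $2^{d-2}$, which is at most $1$ exactly when $n\le3$.

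\begin{proof}
Let $v_\parallel$ and $v_\perp$ be the components of $v$ parallel and perpendicular to $w$ (any splitting will do if $w=0$), and let $s=\sigma^2+|w|^2$. Completing the square in $t$ gives
\begin{equation}\label{formula}
K_{\sigma,\alpha}(v,w)=\frac\sigma{\sqrt s}\,e^{-\pi F},\qquad F=\frac{|v_\perp|^2}{\sigma^2}+\frac{|v_\parallel|^2}s+\frac{|w|^2}{\alpha^2}.
\end{equation}
Since $\sigma^2\le s$,
\[ \frac\partial{\partial\sigma}\log\frac{K_{\sigma,\alpha}(v,w)}\sigma=-\frac\sigma s+\frac{2\pi|v_\perp|^2}{\sigma^3}+\frac{2\pi\sigma|v_\parallel|^2}{s^2}\ \ge\ \frac\sigma s\Big(\frac{2\pi|v|^2}s-1\Big). \]
Suppose that $|(v,w)|\ge1$ and $\sigma\le1$. If $|w|^2\ge1/2$, the right side is at least $-\sigma/s\ge-2\sigma$. Otherwise $|v|^2\ge1/2$ and $s\le3/2$, and the right side is positive. Integrating in $\sigma$, we get
\begin{equation}\label{mono}
K_{\sigma,\alpha}(z)\le e^{(\sigma')^2}\frac\sigma{\sigma'}\,K_{\sigma',\alpha}(z)\qquad\text{for }|z|\ge1,\ \ \sigma\le\sigma'\le1,\ \ \alpha>0.
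\end{equation}

Part (a) follows, since at most $M|X|$ pairs have $|z-z'|<1$. For (b), we apply \eqref{mono} to the right side of \eqref{dual}, with the widths $1/\alpha\le1/\alpha'\le1$. This gives
\[ \hat K_{\sigma,\alpha}(\zeta)\le e^{(\alpha')^{-2}}(\alpha/\alpha')^{d-1}\hat K_{\sigma,\alpha'}(\zeta)\qquad\text{for }|\zeta|\ge1, \]
and we integrate against $|\hat\mu|^2$. For (c), we use $\hat K_{\sigma,\alpha}\le(\sigma\alpha)^d$ and
\[ \int_{|\zeta|<1}|\hat\mu|^2\lesssim\int|\hat\mu|^2g=\sum_{z,z'\in X}g(z-z')\lesssim M|X|. \]
Finally, in (d) we have $4F\ge|v|^2/s+|w|^2$. This is at least $2|v|-\sigma^2$ and at least $2|w|-1$, so $4F\ge|v|+|w|-5$. Now use \eqref{formula}.
\end{proof}

Next we connect $E^{\hi}$ with tubes. Divide $\TT$ into $\TT_1,\dots,\TT_n$ according to which coordinate of the direction is largest in absolute value. Calling the $i$-th coordinate $t$, we can write the axis of a tube of $\TT_i$ as $\{(a+tb,t)\}$ with $|b|\le2$. Let $X_i$ be the multiset of the corresponding points $(Wa,Wb)$, and let $E_i$ and $E_i^{\hi}$ be the quantities above for $X=X_i$. Finally, let
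\[ f_\rho(p)=\#\{T\in\TT:\text{ the axis of $T$ passes within $\rho$ of $p$}\}. \]

\begin{prop}\label{highlow}
Suppose that each $X_i$ has at most $M$ points in any unit ball. There is an absolute constant $C_0$ such that, whenever $\lambda\ge C_0M(\rho W^2)^d$,
\[ \int_{B^n(0,4)\cap\{f_\rho\ge\lambda\}}f_\rho^2\ \lesssim\ \rho^d\sum_{i=1}^nE_i^{\hi}(\rho W,W). \]
\end{prop}

\begin{proof}
At each point, one of the families $\TT_i$ accounts for at least $f_\rho/n$. So we may assume that $\TT=\TT_i$ and $X=X_i$. Take $\sigma=\rho W$ and $\alpha=W$. Fix a Schwartz function $\phi$ on $\RR^{2d}$ with $0\le\hat\phi\le1$ and $\hat\phi=1$ on the unit ball, and write
\[ G_t*\mu=G_t*\phi*\mu+h_t. \]
The low frequency term is bounded by $\|G_t\|_1\|\phi*\mu\|_\infty\lesssim M(\rho W^2)^d$. For the high frequency term, Plancherel's theorem and the inequality $\hat G_t^{\,2}\le(\sigma\alpha)^d\hat G_t$ give
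\begin{equation}\label{plancherel}
\int_\RR\|h_t\|_2^2\,g(t)\,dt\le(\rho W^2)^dE^{\hi}(\rho W,W).
\end{equation}

An axis $(a,b)$ that passes within $\rho$ of the point $(x,t)$ satisfies $|x-a-tb|\le3\rho$. So for every $y\in\RR^d$ with $|y|\le1$,
\[ G_t*\mu\big(W(x-ty),Wy\big)=\sum_{\text{axes }(a,b)}g\Big(\frac{x-a-tb}\rho\Big)g(y-b)\gtrsim f_\rho(x,t). \]
If $f_\rho(x,t)\ge\lambda$ and $C_0$ is large, the low frequency term supplies less than half of this, and so
\[ f_\rho(x,t)\lesssim\big|h_t\big(W(x-ty),Wy\big)\big|. \]
Square this, and integrate over such $(x,t)$ with $|t|\le4$ and over $|y|\le1$. The map $(x,y)\mapsto(W(x-ty),Wy)$ has Jacobian $W^{2d}$, so \eqref{plancherel} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{directions}}

This theorem needs only one application of Proposition \ref{energy}(b), so we treat it first. It is not used later.

\begin{proof}[Proof of Theorem \ref{directions}]
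Here $d=1$. The hypothesis implies that $X_i$ has $O(N_1)$ points in any box of side $1$ in the $a$ variable and side $\delta W$ in the $b$ variable. So we can take $M\sim N_1/(\delta W)$. Put $\rho=3\delta$ and $\sigma=\rho W\le3$. Then $f_\rho\ge r$ on every ball of $P_r(\TT)$, and $r\ge C_0M\rho W^2$ if $C$ is large. Propositions \ref{highlow} and \ref{energy}(b) give
\[ r^2\delta^2|P_r(\TT)|\lesssim\delta\sum_iE_i^{\hi}(\sigma,W)\lesssim\delta\sum_iE_i(\sigma,1). \]
Fix $z\in X_i$ and sort the points $z'$ into the boxes above. By Proposition \ref{energy}(d),
\[ \sum_{z'\in X_i}K_{\sigma,1}(z-z')\lesssim N_1\sum_{j,k\ge0}\frac{e^{-(j+k\delta W)/4}}{1+k}\lesssim N_1\log\frac2{\delta W}. \]
Summing over $z$ and $i$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first bound $E$ along the curve $\sigma\alpha=1$, where the error terms in parts (a) and (c) of Proposition \ref{energy} have the same size.

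\begin{prop}\label{critical}
Let $d\in\{1,2\}$, and let $X\subset\RR^{2d}$ have at most $M$ points in any unit ball. Then for all $\alpha\ge1$,
\[ E(1/\alpha,\alpha)\lesssim M|X|(\log2\alpha)^{d-1}. \]
\end{prop}

\begin{proof}
For $1\le\alpha\le2$ this is Proposition \ref{energy}(d). For any $\alpha\ge1$, parts (c), (b) and (a), in that order, give
\begin{align*}
E\big(\tfrac1{2\alpha},2\alpha\big)&\le e^{1/\alpha^2}\,2^{d-1}E\big(\tfrac1{2\alpha},\alpha\big)+O(M|X|)\\
&\le e^{2/\alpha^2}\,2^{d-2}E\big(\tfrac1\alpha,\alpha\big)+O(M|X|).
\end{align*}
We iterate this, starting from a value in $[1,2]$. The factors $e^{2/\alpha^2}$ have product at most $e^{8/3}$, and so
\[ E(1/\alpha,\alpha)\lesssim M|X|\sum_{0\le j\le\log_2\alpha}2^{j(d-2)}. \qedhere \]
\end{proof}

The next lemma lets us count rich $\delta$-balls by looking at a coarser scale $\rho$.

\begin{lemma}\label{thicken}
Suppose that $\TT$ is $(W,m)$-spaced, that $r>m$, and that $6\delta\le\rho\le1/(10W)$. Let $\Omega=B^n(0,4)\cap\{f_\rho\ge r/2\}$. Then
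\[ r^2|P_r(\TT)|\lesssim\rho^{-n}\int_\Omega f_\rho^2. \]
\end{lemma}

\begin{proof}
We may assume that $r$ is an integer, and we identify tubes with their axes. For each center $p$ of a ball of $P_r(\TT)$, choose $r$ axes that pass within $2\delta$ of $p$. For each chosen axis $\ell$, list the $r$ chosen axes as $\ell_1,\dots,\ell_r$ in order of increasing angle with $\ell$. Call the triple $(p,\ell,\ell_j)$ \emph{good} if $j>\max(m,r/2)$. There are at least $r^2|P_r(\TT)|/(m+1)$ good triples.

Consider a good triple, and let $\theta$ be the angle between $\ell$ and $\ell_j$. Since $|p|\le3$, we have $\ell_k\cap B\subset N_{4\delta+5\theta}(\ell)$ for all $k\le j$. As $j>m$, the spacing hypothesis forces $\theta>1/(10W)\ge\rho$. Let $R$ be the cylinder around $\ell$ of radius $\rho/6$ and length $\rho/(3\theta)$, centered at the point of $\ell$ closest to $p$. Then $R\subset B^n(0,4)$. Each of $\ell_1,\dots,\ell_j$ makes an angle at most $\theta$ with $\ell$, so it passes within $4\delta+\rho/6+\rho/6\le\rho$ of every point of $R$. As $j>r/2$, it follows that $R\subset\Omega$. Hence
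\[ \big|\Omega\cap N_\rho(\ell)\cap N_\rho(\ell_j)\big|\ge|R|\sim\rho^n/\theta. \]
On the other hand, only $O(1/\theta)$ points of $\delta\ZZ^n$ lie within $2\delta$ of two lines at angle $\theta$. So any pair $(\ell,\ell')$ occurs in at most $O\big(\rho^{-n}|\Omega\cap N_\rho(\ell)\cap N_\rho(\ell')|\big)$ good triples. Summing over all pairs gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the points of $X_i$ coming from two axes $\ell,\ell_0$ are at distance at most $1/3$, then $\ell\cap B\subset N_{1/W}(\ell_0)$. So $X_i$ has at most $M=O(m)$ points in any unit ball.

We may assume that $P_r(\TT)$ is not empty. The axes passing within $2\delta$ of the center $(x,t)$ of one of its balls give points $(a,b)\in X_i$ with $|b|\le2W$ and $|a+tb-Wx|\le6\delta W$. Covering this region by unit balls, we get $r\lesssim W^d+(\delta W^2)^d$. If $C$ is large, it follows that $r\lesssim W^d$. Now put
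\[ \rho=c\,r^{1/d}W^{-2}, \]
where $c=c(m)>0$ is small enough that $\rho\le1/(10W)$ and $C_0M(\rho W^2)^d\le r/2$. If $C\ge(6/c)^d$, then also $\rho\ge6\delta$. Lemma \ref{thicken} and Proposition \ref{highlow} therefore give
\[ r^2|P_r(\TT)|\lesssim\rho^{-1}\sum_iE_i^{\hi}(\sigma,W),\qquad\text{where }\sigma=\rho W\le1. \]
We claim that $E_i^{\hi}(\sigma,W)\lesssim(1+\sigma W)^{d-1}E_i(\sigma,1/\sigma)$. For $W\ge1/\sigma$ this is Proposition \ref{energy}(b), and for $W<1/\sigma$ it holds because $E_i$ is nondecreasing in $\alpha$. We have $\sigma W\sim r^{1/d}$ and $1/\sigma\lesssim W$, so Proposition \ref{critical} yields
\[ r^2|P_r(\TT)|\lesssim W^2r^{-\frac1d}\cdot r^{\frac{d-1}d}\cdot|\TT|(\log2W)^{d-1}. \]
Dividing by $r^2$ leaves the power $r^{-(d+2)/d}=r^{-(n+1)/(n-1)}$, and the proof is complete.
\end{proof}

Remark. The restriction $n\le3$ matters because of the factor $2^{d-2}$ in the proof of Proposition \ref{critical}. For larger $n$ the recursion loses a power of $\alpha$, so our argument does not settle the question in \cite{GSW} of whether Theorem \ref{gsw} holds in all dimensions.

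\section{An application to distinct distances}

Theorem \ref{distances} follows directly from Proposition \ref{critical}, with no need to pass through rich balls. We use the Elekes--Sharir correspondence between pairs of points and lines in $\RR^3$ \cite{ES,GK}.

\begin{proof}[Proof of Theorem \ref{distances}]
Let $W=N^{1/2}$, let $J$ be the rotation of $\RR^2$ by a right angle, and put
\[ X=\big\{W\big(p+q,\,J(p-q)\big):p,q\in A\big\}\subset\RR^4. \]
This set has $N^2$ points, with $O(1)$ in any unit ball. Let $Q$ be the set of $(p,p',q,q')\in A^4$ for which $u=p-p'$ and $u'=q-q'$ satisfy $\big||u|-|u'|\big|\le1/N$. By exchanging $q$ and $q'$, we see that at least half of these quadruples have $u\cdot u'\le0$.

For such a quadruple, the points of $X$ coming from $(p,q)$ and $(p',q')$ differ by $(v,w)=W(u+u',J(u-u'))$. We have $\max(|v|,W|u|,W|u'|)\le|w|\le3W$, and
\[ |v_\perp||w|=W^2\big||u|^2-|u'|^2\big|\le|u|+|u'|\le2|w|/W. \]
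Thus $|v_\perp|\le2/W$, and \eqref{formula} shows that $K_{1/W,W}(v,w)\gtrsim W^{-2}$. By Proposition \ref{critical},
\[ |Q|\lesssim W^2E(1/W,W)\lesssim N^3\log N. \]
If the distances of $A$ meet $k$ of the intervals $[j/N,(j+1)/N)$, then $N^4\le k|Q|$ by Cauchy--Schwarz, and so $k\gtrsim N/\log N$. Choosing one distance from every second one of these intervals proves the theorem.
\end{proof}

Remark. For a square grid, $|Q|\gtrsim N^3\log N$ by the appendix of \cite{GK}. So the logarithm in Proposition \ref{critical} is necessary for $d=2$. We do not know whether it is needed in Theorem \ref{main}.

\end{document}
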